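# Decorrelations and High-Multiplicity Signals of the Complete HEFT Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Higgs Effective Field Theory (HEFT) is usually told apart from its linear counterpart (SMEFT) through anomalous signals and decorrelations, each of which can be mimicked by SMEFT operators of higher dimension. Both tests are given here a sharp form for the complete Lagrangian, with fermions, gauge bosons and any finite number of derivatives. The analysis is at first order in the deviations from the Standard Model and in the limit of the equivalence theorem. First, every decorrelation parameter is bounded in terms of the unitarity cut-off, with all other couplings left free, and the bound is optimal up to a power of the order of the parameter. Second, a HEFT with polynomial Higgs functions either is a SMEFT or has a $V_LV_L$ cross section growing as $e^{2y}$, with $y=(E/4\pi v)^2$. In the latter case a typical event contains $y$ Higgs bosons and $y$ longitudinal gauge bosons, whichever operators are responsible. Third, the exact growth rate is derived for arbitrary analytic Higgs functions.

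## 1 Introduction

Whether the Higgs boson $h$ belongs to an $SU(2)_L$ doublet $H$ can be addressed by comparing two effective theories. The SMEFT is analytic in $H$. In the HEFT, each operator carries an arbitrary function $\mathcal F_i(h)$ and the Goldstone bosons enter through a separate matrix $\mathbf U$.

Brivio, Gonzalez-Fraile, Gonzalez-Garcia and Merlo [1] listed the HEFT operators at next-to-leading order (NLO) and constrained a subset of them with data. Another basis appears in Ref. [2], and the enumeration was later revised and extended [3,4]. Ref. [1] proposed two ways of separating the theories:

- signals that are absent in the dimension-six SMEFT;
- violations of dimension-six correlations, such as $\Delta_B=\Delta_W=0$ between Higgs and triple gauge couplings.

Correlations at dimension eight are also known [5]. Any finite set of these tests, however, can only exclude a truncation of the SMEFT.

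The invariant distinction is regularity at $H=0$ [6,7], and it is connected to unitarity. Falkowski and Rattazzi [8] found that a non-analytic potential makes $V_LV_L\to h^n$, summed over $n$, grow as $e^{y}$, where

$$
y\equiv\left(\frac{E}{4\pi v}\right)^2 .
\tag{1.1}
$$

They noted that final states with Goldstone bosons also matter, and argued that other non-analytic terms should behave similarly. Ref. [9] related this growth to singularities in the complex $h$ plane for the two-derivative scalar sector, and Ref. [10] considered fermionic couplings. Refs. [11,12] bounded the lowest Higgs couplings model-independently and showed that a high cut-off enforces their SMEFT relations.

The closest work is that of Alonso, Chattopadhyay and Ingoldby [13]. They summed over both Higgs and Goldstone multiplicities for the scalar potential, including potentials with poles and branch cuts, so no novelty is claimed here for the growth rate in that case. They left open whether infinitely many unitarity constraints are predictive when infinitely many couplings are free.

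The present work answers that question and treats the complete Lagrangian. Its main tool is a two-sided estimate of $n$-body cross sections. The estimate shows that derivatives, spins and interference among operators cost at most a power of $n$.

Sect. 2 defines basis-independent form factors and decorrelation parameters. Sect. 3 derives the optimal bound on these parameters and a universal anomalous signal. Sect. 4 treats general Higgs functions and the range of validity. The conclusions are in Sect. 5, and the technical proofs are in the appendices. The operator count and the global fit of Ref. [1] are not revisited.

## 2 The complete HEFT Lagrangian at high energy

### 2.1 On-shell form factors

Let $\Delta\mathscr L=\mathscr L_{\rm HEFT}-\mathscr L_{\rm SM}$. It contains the non-standard parts of the leading-order functions and any finite set of further operators. Each $\mathcal F_i(h)$ is analytic at $h=0$. No custodial, CP or flavour symmetry is assumed.

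An operator with $N_\partial$ derivatives (including those in $\mathbf V_\mu=(D_\mu \mathbf U)\mathbf U^\dagger$), $N_X$ field strengths and $N_\psi$ fermions is assigned the degree

$$
\delta=N_\partial+N_X+\tfrac12N_\psi\le D .
\tag{2.1}
$$

The NLO basis has $D=4$, but any fixed $D$ is allowed.

**Approximation.** Amplitudes are computed at first order in $\Delta\mathscr L$. The SM gauge, Yukawa and quartic couplings are sent to zero, at fixed $v$ and fixed coefficients in $\Delta\mathscr L$. This is the high-energy limit commonly used in unitarity analyses [8,11–13], and every result below refers to it. Operators that vanish by the free equations of motion should first be traded for others through the full SM equations.

From now on $v=1$, and the scalars are written as

$$
(1+h)\,\mathbf U=\phi_0+i\vec\sigma\cdot\vec\chi,\qquad
\phi_0=1+\zeta,\qquad
u\equiv\phi\cdot\phi=\phi_0^2+\vec\chi^{\,2}=2H^\dagger H .
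\tag{2.2}
$$

The field $\zeta$ creates the Higgs boson, and $\vec\chi$ stands for $V_L=W_L,Z_L$. In these variables $\mathscr L_{\rm SM}$ is free, so the amplitudes are the vertices of $\Delta\mathscr L$. An amplitude of degree $\delta$ is a polynomial of degree $2\delta$ in the spinors $\lambda_i,\tilde\lambda_i$, defined modulo the total momentum.

For $m\ge3$, let $\mathcal A_m^\delta(\phi)$ collect the $m$-point amplitudes of degree $\delta$, for all species and helicities, in a constant background $\phi$. It takes values in a finite-dimensional space. It is unchanged by integration by parts and by local field redefinitions, with or without derivatives.

A scalar leg with zero momentum acts on a vertex as $\partial/\partial\phi$, which is the elementary case of the soft theorem of Ref. [14]. The vacuum amplitudes therefore satisfy

$$
A^\delta_{m+j}\Big|_{\text{spinors of $j$ scalar legs}\,=\,0}=\partial^{\,j}\mathcal A^\delta_m .
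\tag{2.3}
$$

Here and below, $\partial^j$ denotes the tensor of $j$-th field derivatives at the vacuum.

Now decompose $\mathcal A^\delta_m$ into irreducible $SU(2)_L\times U(1)_Y$ multiplets. At $\vec\chi=0$ only electrically neutral components survive, and each multiplet has at most one, $e_a$. Let $I_a$ be the isospin of the multiplet and $\ell_a=2I_a$. Covariance gives

$$
\mathcal A^\delta_m(\phi)=\sum_a f_a(u)\,\Omega_a(\phi),\qquad
\Omega_a(\phi)=(1+h)^{\ell_a}\,D^{(I_a)}(\mathbf U)\,e_a ,
\tag{2.4}
$$

where $D^{(I)}$ is the representation matrix. Each $\Omega_a$ is a homogeneous polynomial of degree $\ell_a$ in $\phi$. The functions $f_a$ will be called *form factors*. Similar decompositions are used in Ref. [15].

### 2.2 Comparison with the SMEFT

The *decorrelation parameters* $\Delta_{a,k}$ and their dimensions are defined by

$$
f_a(u)=\sum_{k\ge0}\Delta_{a,k}\,(u-1)^k,\qquad
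d_{a,k}=m+\delta+\ell_a+2k .
\tag{2.5}
$$

Each $\Delta_{a,k}$ is a linear combination of an $m$-point coupling and of its partners with at most $k$ additional Higgs legs.

*The amplitudes coincide with those of a SMEFT of dimension at most $d$ if and only if $\Delta_{a,k}=0$ whenever $d_{a,k}>d$.*

Indeed, in such a SMEFT $\mathcal A_m^\delta$ is a polynomial of degree at most $d-m-\delta$, which gives the condition. Conversely, the condition makes all amplitudes with $m+\delta>d$ vanish. Deleting the corresponding vertices leaves a polynomial Lagrangian of dimension at most $d$, with the same $\mathcal A_m^\delta$ by Eq. (2.3). Its average over $SU(2)_L\times U(1)_Y$ is invariant. The average still has the same $\mathcal A^\delta_m$, because these are covariant.

As an example, consider the gluonic operator $\mathcal P_G$ in the notation of Ref. [1]:

$$
\Delta\mathscr L=-\tfrac14 Z\,G^a_{\mu\nu}G^{a\mu\nu},\qquad
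Z=c_G+2a_Gh+b_Gh^2+\dots=\sum_k z_k(u-1)^k .
\tag{2.6}
$$

Its three-point form factor is proportional to $dZ/du$, with $\delta=2$ and $\ell=1$. The dimension-six parameter is $z_1=a_G$, and the dimension-eight one is $z_2=(b_G-a_G)/4$.

## 3 Phenomenology

### 3.1 Inclusive cross sections

Let $\sigma_n(E)$ be the cross section for two scalars to produce $n$ particles of any kind, summed over the initial species. Let $\sigma=\sum_{n\ge3}\sigma_n$. The volume of massless phase space gives

$$
E^2\sigma_n=\frac{\omega_n}{16\pi}\,\big\langle|A|^2\big\rangle,\qquad
\omega_n=\frac{y^{\,n-2}}{n!\,(n-1)!\,(n-2)!},
\tag{3.1}
$$

where the brackets denote a phase-space average and a sum over the labels of all legs.

In what follows $C$ and $c$ are positive constants that may change from line to line. In Sects. 3.1 and 3.2 they depend only on $D$, $m$, the spectrum and the normalisation of the amplitude basis. They do not depend on the couplings, the energy or the multiplicity.

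Set $M=2D+3$. Appendix A proves that

$$
E^2\sigma_n(E)\le C\,n^{c}\,\omega_n\sum_\delta y^\delta\,\big\|\partial^{\,n+2-M}\mathcal A_M^\delta\big\|^2
\qquad (n+2\ge M),
\tag{3.2}
$$

$$
\max_{E'\le E}E'^2\sigma_n(E')\ge C^{-1}n^{-c}\,\omega_n\,y^\delta\,\big\|\partial^{\,n+2-m}\mathcal A_m^\delta\big\|^2
\qquad (n\ge m),
\tag{3.3}
$$

where $\|\cdot\|^2$ is the sum of the squared moduli of all components. Two refinements are proved there as well:

- Eq. (3.2) holds for any two-particle initial state.
- If the $(n+2)$-point amplitudes contain no degree above $\delta$, Eq. (3.3) holds at $E'=E$. It then holds for $V_LV_L$ initial states alone, with two of the derivatives taken along $\vec\chi$.

The isospin factor can also be removed. Let $f^{[j]}$ be the part of $f(\phi\cdot\phi)$ that is homogeneous of degree $j$ in $(\zeta,\vec\chi)$. Let $|f|_j$ be its maximum modulus on the complex unit ball. Then

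$$
\big\|\partial^{\,j+\ell_a}\mathcal A_m^\delta\big\|\ge C^{-1}\,j!\;|f_a|_j .
\tag{3.4}
$$

The theory will be called *unitary up to $\Lambda$* if, for every $E\le\Lambda$, every normalised two-particle state has total Born transition probability at most one. The amplitudes have degree at most $2D$ in the initial spinors, so only partial waves with $J\le D$ occur. Unitarity therefore implies $E^2\sigma\le C$. Conversely, it holds if $E^2$ times the total cross section is below a small enough constant for every initial state.

### 3.2 Constraints on the decorrelation parameters

In this subsection $y=(\Lambda/4\pi v)^2$. For $1\le k\le2y$ define

$$
\nu=\sqrt{y^2+4ky}-y,\qquad \varrho=\frac12+\frac y\nu .
\tag{3.5}
$$

**Result 1.** *If the theory is unitary up to $\Lambda$, then every decorrelation parameter with $1\le k\le 2y$ obeys*

$$
\boxed{\;|\Delta_{a,k}|\le C\,k^{c}\;\varrho^{-(d_{a,k}-4)/2}\;e^{-\nu/2}\;}
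\tag{3.6}
$$

*whatever the values of all other couplings. The bound is attained, up to a factor $Ck^c$, whenever $\Omega_a$ is the amplitude of a SMEFT operator containing exactly $m$ factors among fermions, field strengths and differentiated scalars.*

At NLO the second statement covers the $X^3$, dipole, four-fermion and four-derivative operators, and the fermion bilinears with two derivatives.

*Derivation of the bound.* Eq. (3.5) implies

$$
\varrho\ge1,\qquad \nu=k+k\,\frac{\varrho-1}{\varrho},\qquad \tfrac12k\varrho\le y\le2k\varrho .
\tag{3.7}
$$

Drop the label $a$ and put $\kappa=d_{a,0}-4$. Combining Eqs. (3.3) and (3.4) at $n=m+\ell+j-2$ gives

$$
|f|_j^2\le C\,j^c\,j!\;y^{-j-\kappa}\qquad(j\ge2).
\tag{3.8}
$$

With $s=\zeta^2+\vec\chi^{\,2}$ one has $u-1=2\zeta+s$, and therefore

$$
f^{[j]}=\sum_k\Delta_k\binom{k}{j-k}(2\zeta)^{2k-j}s^{\,j-k}.
\tag{3.9}
$$

Consider the torus $|\zeta|=1/2$, $|s|=\varrho-1$. Each of its points is realised by a complex field of squared norm

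$$
|\zeta|^2+|s-\zeta^2|\le\varrho-\tfrac12=y/\nu .
$$

Different values of $k$ multiply different monomials in Eq. (3.9). Cauchy's inequality on the torus thus isolates $\Delta_k$:

$$
|\Delta_k|\binom{k}{j-k}(\varrho-1)^{j-k}\le|f|_j\,(y/\nu)^{j/2}.
\tag{3.10}
$$

Choose $j-k$ as the mode of the binomial distribution with $k$ trials and success probability $(\varrho-1)/\varrho$. The factor multiplying $|\Delta_k|$ is then at least $\varrho^k/(k+1)$. By Eq. (3.7) one also has $|j-\nu|\le1$, so Stirling's formula gives $j!/\nu^j\le C\sqrt j\,e^{-\nu}$. Hence, for $k\ge2$,

$$
|\Delta_k|\le C\,k^c\,\varrho^{-k}\,y^{-\kappa/2}\,e^{-\nu/2}.
$$

The last relation in Eq. (3.7) turns this into Eq. (3.6). For $k=1$, setting $\zeta=0$ in $f^{[2]}$ gives $|\Delta_1|\le|f|_2\le Cy^{-1-\kappa/2}$, which is the same bound.

*Optimality.* Let $\mathcal O$ be the operator in the statement, and take

$$
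\Delta\mathscr L=\frac{\epsilon\,\mathcal O}{u+\varrho-1},
\tag{3.11}
$$

adding the Hermitian conjugate if needed. Then $|\Delta_k|=\epsilon\,\varrho^{-k-1}$. For complex fields,

$$
|\zeta|^2+|\vec\chi|^2+{\rm Re}\,u=2\,|{\rm Re}\,\phi|^2-2\,{\rm Re}\,\phi_0+1\ge\tfrac12 .
\tag{3.12}
$$

On the ball of radius $\theta\sqrt{y/\nu}$, with $\theta<1$, the denominator in Eq. (3.11) therefore has modulus at least $(1-\theta^2)\,y/\nu$. Cauchy's inequality with $\theta=1-1/(j+2)$ bounds the degree-$j$ Taylor part of the coefficient function by

$$
C\epsilon\,(j+1)\,(y/\nu)^{(\ell-2-j)/2}.
$$

A vertex with $m+j$ legs contains at most $(m+j)^m$ assignments of the $m$ special factors. For every initial state and every $E\le\Lambda$, Eq. (3.1) then gives

$$
E^2\sigma_{\rm tot}\le C\epsilon^2\,y^{m+\delta-4}\Big(\frac y\nu\Big)^{\ell-2}\sum_j\frac{(j+1)^c\,\nu^j}{j!}
\le C\,k^c\,\epsilon^2\varrho^{\kappa-2}e^{\nu}.
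$$

The theory is thus unitary up to $\Lambda$ for $\epsilon=C^{-1}k^{-c}\varrho^{1-\kappa/2}e^{-\nu/2}$. This value saturates Eq. (3.6) as claimed. ∎

Two limits are instructive:

- At fixed $k$ and large $\Lambda$, Eq. (3.6) scales as $(4\pi v/\Lambda)^{d_{a,k}-4}$. SMEFT power counting follows for every decorrelation, although it was never assumed.
- At $k=2y$ one has $\varrho=1$, and the bound becomes $\exp[-(\Lambda/4\pi v)^2]$ up to powers. The extremal theory (3.11) is then singular at $H^\dagger H=0$, and it is not a SMEFT.

### 3.3 A universal anomalous signal

Global fits keep finitely many Higgs legs, so their $\mathcal F_i(h)$ are polynomials. Let $n_h$ and $n_V$ be the numbers of Higgs bosons and longitudinal gauge bosons in an event. The constants in this subsection may depend on $\Delta\mathscr L$.

**Result 2.** *If all $\mathcal F_i(h)$ are polynomials, exactly one of the following holds.*

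*(i) The amplitudes are those of a SMEFT of finite dimension, and $\sigma_n=0$ for all large $n$.*

*(ii) For all large $E$, the inclusive $V_LV_L$ cross section satisfies*

$$
C^{-1}y^{-c}\,e^{2y}\le E^2\sigma_{V_LV_L}\le C\,y^{c}\,e^{2y},
\tag{3.13}
$$

*and, for $0\le\eta\le y/2$,*

$$
{\rm Prob}\big(|n_h-y|\ge\eta\big)+{\rm Prob}\big(|n_V-y|\ge\eta\big)\le C\,y^c\,e^{-\eta^2/3y}.
\tag{3.14}
$$

In case (ii), both multiplicities equal $y+O(\sqrt{y\ln y})$ with probability tending to one. **Asymptotically, half of the produced scalars are Higgs bosons**, for any combination of operators.

*Derivation.* By Eq. (2.2), each form factor is a finite sum of powers $u^\alpha$ with $2\alpha\in\mathbb Z$. Suppose that all form factors with $m=M$ are polynomials in $u$. Appendix A.1 then shows that all amplitudes with sufficiently many legs vanish, and the construction of Sect. 2.2 gives case (i).

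Otherwise, let $\delta$ be the largest degree for which $\mathcal A_M^\delta$ has a non-polynomial form factor $f$. Higher degrees drop out at large $n$, so the refined form of Eq. (3.3) applies.

Appendix A.3 provides a plane $(\zeta,\chi)$ on which one component of $\mathcal A_M^\delta$ equals $\chi^\ell f(u)$. Its second derivative is

$$
\partial_\chi^2(\chi^\ell f)=4\chi^{\ell+2}f''+(4\ell+2)\chi^\ell f'+\ell(\ell-1)\chi^{\ell-2}f .
\tag{3.15}
$$

Restrict this to the complex line

$$
(\zeta,\chi)=\tau\,\big(-\tfrac12,\tfrac i2\big),\qquad\text{on which}\quad u=1-\tau .
\tag{3.16}
$$

Let $\alpha$ be the smallest exponent in $f$ that is not a non-negative integer. The most singular non-polynomial term of Eq. (3.15) is a non-zero multiple of $(1-\tau)^{\alpha-2}$. The coefficient of $\tau^j$ is then asymptotic to a non-zero constant times $j^{1-\alpha}$.

The direction in Eq. (3.16) has norm $1/\sqrt2$. It follows that

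$$
\|\partial^j\partial_\chi^2\mathcal A_M^\delta\|\ge C^{-1}j^{-c}\,j!\,2^{j/2}
$$

for all large $j$. Eq. (3.3) at $n=\lfloor2y\rfloor$ gives the lower bound in Eq. (3.13).

For the upper bound, weight each event by $t_h^{n_h}t_V^{n_V}$, with $t_h,t_V\in[\frac12,2]$. As shown in Appendix A.1, this rescales $\zeta\to\sqrt{t_h}\,\zeta$ and $\vec\chi\to\sqrt{t_V}\,\vec\chi$ in Eq. (3.2). On the ball of radius $\theta/\sqrt{t_h+t_V}$, the Cauchy–Schwarz inequality gives

$$
|u|\ge\big(1-\sqrt{t_h}\,|\zeta|-\sqrt{t_V}\,|\vec\chi|\big)^2\ge(1-\theta)^2 .
$$

The rescaled $\mathcal A_M^\delta$ are therefore holomorphic on this ball and bounded by $C(1-\theta)^{-c}$. Their degree-$j$ Taylor parts are at most $C(j+1)^c(t_h+t_V)^{j/2}$. The finitely many amplitudes with fewer than $M$ legs contribute only powers of $y$. Summing over $n$,

$$
E^2\sigma(t_h,t_V)\le C\,(1+y)^c\,e^{(t_h+t_V)\,y}.
\tag{3.17}
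$$

Setting $t_h=t_V=1$ completes Eq. (3.13). Dividing by the lower bound gives

$$
\langle t_h^{n_h}t_V^{n_V}\rangle\le Cy^c\,e^{(t_h-1)y+(t_V-1)y}.
$$

Markov's inequality, with one weight equal to $1\pm\eta/y$ and the other equal to one, yields Eq. (3.14). ∎

Eq. (3.17) holds for every two-particle initial state. If $\Delta\mathscr L$ in case (ii) is multiplied by a small number $\epsilon$, the unitarity cut-off is therefore

$$
\left(\frac{\Lambda}{4\pi v}\right)^2=\ln\frac1\epsilon+O\!\left(\ln\ln\frac1\epsilon\right).
\tag{3.18}
$$

The multi-Higgs channels of Ref. [8] give $2\ln(1/\epsilon)$ for a modified trilinear coupling. Eq. (3.18) lowers that cut-off by $\sqrt2$ and applies to every operator. No other choice of two-particle processes can improve its leading term.

### 3.4 An explicit example

For the operator in Eq. (2.6) the constants can be computed. Two gluons with equal colour and equal linear polarisation produce $n$ scalars with amplitude $\frac12E^2\,\partial^nZ$. The normalised sum of these sixteen states, in the $s$-wave, has transition probability

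$$
p=8\pi^2\sum_{n\ge2}\frac{y^n\,\|\partial^nZ\|^2}{n!\,(n-1)!\,(n-2)!}.
$$

By Eq. (3.9), the traceless part of $Z^{[n]}$ is that of $z_n(2\zeta)^n$. It contributes $(n!)^2(n+1)2^nz_n^2$ to $\|\partial^nZ\|^2$. Unitarity thus constrains all the decorrelations at once:

$$
8\pi^2\sum_{n\ge2}\frac{n(n+1)}{(n-2)!}\,(2y)^n\,z_n^2\;\le\;p\;\le\;1 .
\tag{3.19}
$$

For $Z=\epsilon/u$, which is harmonic in four dimensions, the first inequality is an equality. Then

$$
p=32\pi^2\epsilon^2y^2\,(4y^2+12y+6)\,e^{2y},
$$

which displays the exponent of Eq. (3.13) in closed form.

## 4 Higher order operators and expansion validity

Integrating out heavy states generally produces non-polynomial functions $\mathcal F_i(h)$. The relevant quantity is then the distance, in complexified field space, from the vacuum to the surface $\phi\cdot\phi=u$. Appendix B shows that

$$
{\rm dist}(u)^2=
\begin{cases}
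|\sqrt u-1|^2, & {\rm Re}\sqrt u\ge\frac12,\\[1mm]
\frac12-{\rm Re}\,u, & {\rm Re}\sqrt u\le\frac12,
\end{cases}
\tag{4.1}
$$

where the root has non-negative real part. Let $R$ be the supremum of the radii $r$ for which all form factors continue holomorphically to $K_r=\{u:{\rm dist}(u)<r\}$.

**Result 3.** *For arbitrary analytic $\mathcal F_i(h)$,*

$$
\gamma\equiv\limsup_{E\to\infty}\frac{\ln(1+E^2\sigma)}{y}=\frac1{R^2}.
\tag{4.2}
$$

*Derivation.* Define $R_a^{-1}=\limsup_j|f_a|_j^{1/j}$. By the Cauchy–Hadamard theorem, $R_a$ is the radius of the largest ball on which $f_a(\phi\cdot\phi)$ is holomorphic. Appendix B gives $R=\inf_aR_a$.

For $r<R$, the Taylor parts of $\mathcal A_M^\delta$ are bounded by $Cr^{-j}$. Eq. (3.2) then gives $E^2\sigma\le C(1+y)^ce^{y/r^2}$, so $\gamma\le1/R^2$.

Conversely, for finite $R_a$, take $j$ along a sequence realising the limit superior, and set $y=jR_a^2$. Eqs. (3.3) and (3.4) give

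$$
\max_{E'\le E}E'^2\sigma\ge e^{\,j(1+o(1))}.
$$

Hence $\gamma\ge1/R_a^2$. ∎

Eq. (4.1) leads to two thresholds:

- If $\gamma<2$, then $K_R$ contains $[0,1]$. All form factors are regular from the vacuum down to $H=0$, so the amplitudes admit a SMEFT expansion.
- If $\gamma<2/3$, then $K_R$ contains the disc $|u|\le1$. That expansion converges at the vacuum.

The examples $f=\sqrt u$ and $f=1/(1+u)$ show that neither threshold can be raised.

Consider a heavy particle that owes a fraction $x$ of its squared mass to electroweak symmetry breaking [16]. It produces a singularity at $u=1-1/x$. If this is the nearest singularity,

$$
\gamma=\frac{2x}{2-x}.
\tag{4.3}
$$

The radius of convergence in the complex $h$ plane, which controls the multi-Higgs channels [9], would give only $\gamma=x$.

The results have the following limitations:

- They are statements within the approximation of Sect. 2.1. Higher orders in $\Delta\mathscr L$ and corrections from SM couplings are not controlled.
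- Neglecting masses at multiplicity $2y$ requires roughly $E\ll(4\pi v)^2/2m_h\simeq40$ TeV. The large-$y$ laws are expected to apply between $4\pi v\simeq3$ TeV and that scale, and below the cut-off.
- The power prefactors have been computed only in Sect. 3.4. They matter numerically at moderate $y$.
- Optimality refers to two-particle initial states. Multi-particle initial states [11] may give stronger constraints.

## 5 Conclusions

The two strategies of Ref. [1] for separating the HEFT from the SMEFT have been extended to all operators, all Higgs multiplicities and any fixed chiral order. Within the stated approximation:

- Unitarity up to $\Lambda$ bounds each decorrelation according to Eq. (3.6), with all other couplings free. The bound is optimal up to a power of $k$.
- A HEFT with polynomial Higgs functions that is not a SMEFT has a cross section growing as $e^{2y}$, with $n_h\simeq n_V\simeq y$. No cancellation among its operators removes this signal.
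- For general Higgs functions, the growth rate measures the distance (4.1) to the nearest singularity. Rates below $2$ and $2/3$ guarantee, respectively, the existence of the SMEFT expansion and its convergence at the vacuum.

## A Proof of the cross-section estimates

Let $S_m$ be the polynomial ring in the spinors of $m\ge3$ particles, and let $\Pi=\sum_i\lambda_i\tilde\lambda_i$ be their total momentum.

Split the variety $\Pi=0$ according to the rank of the $2\times m$ matrix $\lambda$. Ranks $2$, $1$ and $0$ give dimensions $4m-4$, $3m-1$ and $2m$. The codimension is therefore four, and the four components of $\Pi$ form a regular sequence.

A polynomial ring is free over the subring generated by a homogeneous regular sequence. Hence

$$
S_m=\mathbb C[\Pi]\otimes\mathcal H_m
\tag{A.1}
$$

for any graded complement $\mathcal H_m$ of the ideal $(\Pi)$. This structure, and the description of phase space as a Stiefel manifold used below, were developed for effective theories in Ref. [17].

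### A.1 The upper bound

Take an amplitude with $N=n+2\ge M$ legs and single out three of them. Apply Eq. (A.1) to those three, and replace their total momentum by minus that of the rest. This gives a unique representative of the amplitude in $\mathcal H_3\otimes\mathbb C[\text{other spinors}]$.

The construction preserves the degree and the helicity weights of the other legs. It also commutes with setting the spinors of any of those legs to zero.

Each monomial has degree at most $2D$. It therefore involves at most $2D$ of the other legs, and these include all the non-scalar ones. Choose a set $T$ of $2D$ other legs containing them. The coefficient of the monomial is unchanged when the spinors of the remaining $N-M$ legs, all scalars, are set to zero. By Eq. (2.3), it is a component of $\partial^{N-M}\mathcal A_M^\delta$.

In particular, if $\mathcal A_M^\delta$ is a polynomial, the amplitudes of degree $\delta$ vanish for large $N$.

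In the centre-of-mass frame every spinor component is at most $\sqrt{2E}$ in modulus. Thus

$$
|A_N^\delta|\le C\,E^\delta\sum_T\big\|\partial_{T^c}\mathcal A_M^\delta\big\| ,
\tag{A.2}
$$

where $\partial_{T^c}$ differentiates along the species of the $N-M$ remaining legs. There are at most $N^{2D}$ sets $T$. Squaring, using the Cauchy–Schwarz inequality and summing over species proves Eq. (3.2). The nature of the initial particles played no role.

In each term, $n_h$ and $n_V$ differ by at most $M$ from the numbers of $\zeta$ and $\vec\chi$ derivatives. Up to a bounded factor, the weights of Sect. 3.3 are therefore equivalent to the stated rescaling of the fields.

### A.2 The lower bound

Suppose first that no degree above $\delta$ is present. Select $m$ final-state legs, with total momentum $Q$. Keep only the processes in which all other legs are scalars, which can only lower the cross section.

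Fix the momenta of the other legs, go to the rest frame of $Q$, and rescale the $m$ pairs of spinors by $(Q^2)^{1/4}$. Including little-group phases, their phase space is the Stiefel manifold

$$
\tilde\lambda=\lambda^*,\qquad \Pi=\mathbb 1,
$$

with its invariant measure.

The complex variety $\Pi=\mathbb 1$ is smooth and irreducible, being an affine bundle over the rank-two matrices $\lambda$. The Stiefel manifold is a real form of it of full dimension. A polynomial vanishing on the Stiefel manifold thus belongs to the ideal $(\Pi-\mathbb 1)$. By Eq. (A.1), no non-zero element of $\mathcal H_m$ does so. The $L^2$ norm is therefore a true norm on the finite-dimensional space $\mathcal H_m^{\le2\delta}$.

On this manifold the amplitude reduces to an element of $\mathcal H_m^{\le 2\delta}$. Its part of degree exactly $2\delta$ contains no spinor of any other leg. By Eq. (2.3), that part is a component of

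$$
(Q^2)^{\delta/2}\,\partial^{\,n+2-m}\mathcal A_m^\delta,
$$

independently of the other momenta. All norms on a finite-dimensional space are equivalent, so

$$
\big\langle|A|^2\big\rangle\ge C^{-1}\big\langle(Q^2)^\delta\big\rangle\,\big\|\partial^{\,n+2-m}\mathcal A^\delta_m\big\|^2 .
\tag{A.3}
$$

Permutation symmetry of phase space gives $\langle Q^2\rangle=E^2\,m(m-1)/[n(n-1)]$. Jensen's inequality then yields $\langle(Q^2)^\delta\rangle\ge(E/n)^{2\delta}$.

This proves Eq. (3.3) at $E'=E$. The two initial legs supply two of the derivatives, which gives the statement for $V_LV_L$.

If higher degrees are present, rescale all momenta by $E'/E\in[1-1/n,1]$. The weight $\omega_n$ changes by a bounded factor. The amplitude becomes $\sum_\delta(E'/E)^\delta A^\delta$, a polynomial of degree at most $D$ with values in $L^2$. Interpolation at $D+1$ equally spaced points bounds each coefficient by $Cn^D$ times the maximum norm on the interval. Applying Eq. (A.3) to $A^\delta$ alone proves Eq. (3.3) in general.

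### A.3 Removal of the isospin factor

Restrict to the plane $\vec\chi=\chi\,\hat n$, with $\hat n$ a real unit vector. Use a basis in which the isospin along $\hat n$ is diagonal. The components of $\Omega_a$ are then

$$
w_\mu\,(\phi_0+i\chi)^{I+\mu}(\phi_0-i\chi)^{I-\mu},\qquad \mu=-I,\dots,I .
$$

The $w_\mu$ are Wigner rotation-matrix elements, all non-zero for generic $\hat n$. These components span all homogeneous polynomials of degree $\ell$ in $(\phi_0,\chi)$. A fixed linear combination of the components of $\mathcal A_m^\delta$ therefore equals $\chi^\ell f_a(u)$ on the plane.

For a homogeneous polynomial $F=\sum c_{pq}\zeta^p\chi^q$ of degree $j$,

$$
\|\partial^jF\|^2=j!\sum p!\,q!\,|c_{pq}|^2 .
$$

Multiplication by $\chi^\ell$ can only increase the corresponding norm. Moreover, $\|\partial^jF\|\ge j!\max|F|$ on the unit ball, by the Cauchy–Schwarz inequality. The polynomial $f^{[j]}$ depends on $\vec\chi$ only through $\vec\chi^{\,2}$, so its maximum is attained on the plane. This proves Eq. (3.4).

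The upper bounds in the text also use the reverse comparison. In four variables, averaging $|F|^2$ over the unit sphere gives

$$
\|\partial^jF\|^2\le\binom{j+3}{3}(j!)^2\max|F|^2 .
$$

## B Distance in complexified field space

On the surface $\phi\cdot\phi=u$, at fixed $\phi_0=z$, the smallest squared distance from the vacuum is

$$
g(z)=|z-1|^2+|u-z^2| .
$$

There are two kinds of candidate for a local minimum of $g$.

- If $z^2\ne u$, stationarity requires $z-1=\bar z\,(u-z^2)/|u-z^2|$. Taking moduli gives ${\rm Re}\,z=\frac12$, and then $u-z^2<0$. The only solution is $z=\frac12+i\,{\rm Im}\,u$. It exists precisely when ${\rm Re}\sqrt u<\frac12$, and there $g=\frac12-{\rm Re}\,u$.
- If $z^2=u$, a local minimum requires $|z-1|\le|z|$, that is ${\rm Re}\,z\ge\frac12$. There $g=|\sqrt u-1|^2$.

For each $u$ there is exactly one candidate. It must be the global minimum, which proves Eq. (4.1). The ball $B_r$ of radius $r$ about the vacuum is thus mapped onto $K_r$.

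Every component of a sublevel set of $g$ contains a local minimum, so these sets are connected. At fixed $z$, the set

$$
\{\vec\chi\in\mathbb C^3:\ \vec\chi^{\,2}=u-z^2,\ |\vec\chi|^2<r^2-|z-1|^2\}
$$

is connected whenever it is not empty. The projection onto $z$ is open, so the level sets of $u$ in $B_r$ are connected.

Suppose that $f(\phi\cdot\phi)$ extends to a holomorphic function $\tilde f$ on $B_r$. The identity $d\tilde f\wedge du=0$ persists under continuation, so $\tilde f$ is constant on each level set. It therefore defines a function on $K_r$, which is holomorphic because $du\ne0$ away from $\phi=0$. The converse follows by composition. Hence $f(\phi\cdot\phi)$ is holomorphic on $B_r$ if and only if $f$ is holomorphic on $K_r$.
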